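\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\KL}{KL}

\title{Bounds for ordered removal lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the induced removal lemma for ordered graphs holds with \(1/\delta\) at most a
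tower of height \(O(\eps^{-2})\). This replaces the wowzer-type bound of Alon, Ben-Eliezer and
Fischer, and extends the Conlon--Fox theorem to ordered graphs. For ordered binary matrices we
show that no tower is needed:
\[
    1/\delta\leq 2^{2^{O(\eps^{-1}\log(1/\eps))}}.
\]
\end{abstract}

\section{Introduction}
An \emph{ordered \(b\)-colored graph} on \(n\) vertices is a function \(G\) that gives every
pair of elements of \([n]\) a color in \([b]\). If \(H\) is such a graph on \(s\) vertices, a
\emph{copy} of \(H\) in \(G\) is a sequence \(v_1<\dots<v_s\) with \(G(v_i,v_j)=H(i,j)\) for all
\(i<j\). For \(b=2\), these are the order-preserving induced copies of an ordinary graph. Given
a family \(\cF\), we call \(G\) \emph{\(\cF\)-free} if it has no copy of a member of \(\cF\), and
\emph{\(\eps\)-far} from \(\cF\)-free if it cannot be made \(\cF\)-free by recoloring fewer than
\(\eps n^2\) pairs.

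A removal lemma states that an \(\eps\)-far graph has at least \(\delta n^{v(H)}\) copies of some
\(H\in\cF\), where \(\delta>0\) does not depend on \(n\). The dependence of \(\delta\) on
\(\eps\) has been a basic question ever since the triangle removal lemma of Ruzsa and
Szemer\'edi~\cite{RS}. For induced subgraphs of unordered graphs, the lemma is due to Alon,
Fischer, Krivelevich and Szegedy~\cite{AFKS}. Their proof uses the strong regularity lemma, and
so bounds \(1/\delta\) only by a wowzer-type function, that is, an iterated tower. Bounds of this
type cannot be avoided in the strong regularity lemma~\cite{CF,KS}. Nevertheless, Conlon and
Fox~\cite{CF} found a proof of the induced removal lemma in which \(1/\delta\) is a tower of
height polynomial in \(1/\eps\).

The removal lemma for ordered graphs was established by Alon, Ben-Eliezer and
Fischer~\cite{ABF}. They combined strong regularity with a regularity lemma for intervals and a
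Ramsey argument, and their bound is again of wowzer type. A second proof, through graph limits,
appears in~\cite{BFLY}. Polynomial bounds are known in a few special cases: Gishboliner and
Tomon~\cite{GT} found all single ordered graphs for which the induced lemma is polynomial, and
Gishboliner and \v{S}imi\'c~\cite{GS} treated non-induced ordered matchings. To our knowledge the
general bound has not been improved, and it has remained open whether the Conlon--Fox theorem
holds for ordered graphs.

The corresponding problem for binary matrices has its own history. Here a copy is a submatrix
that matches in both zeros and ones, with rows and columns in the given order. The notions of
\(\cF\)-free and \(\eps\)-far are as above. Alon, Fischer and Newman~\cite{AFN} obtained a
polynomial bound for finite families closed under permuting rows and columns, and raised the
problem of dropping this assumption. Alon and Ben-Eliezer~\cite{AB} proved several partial
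results. A recent preprint of OpenAI~\cite{OAI} shows that a polynomial bound fails for a fixed
\(66\times66\) matrix. The general upper bound has remained that of~\cite{ABF}.

In this paper we show that a single tower suffices for ordered graphs, and that two exponentials
suffice for binary matrices. Write \(\tow(1)=2\) and \(\tow(h+1)=2^{\tow(h)}\).

\begin{thm}\label{thm:graphs}
    For all integers \(k,b\geq2\) and \(0<\eps\leq1/2\), there is \(\delta>0\) with
    \[
        1/\delta\leq\tow\big(O_{k,b}(\eps^{-2})\big)
    \]
    and the following property. Let \(\cF\) be a family of ordered \(b\)-colored graphs with at
    most \(k\) vertices each. Every ordered \(b\)-colored graph on \(n\) vertices that is
    \(\eps\)-far from \(\cF\)-free contains at least \(\delta n^{v(H)}\) copies of some
    \(H\in\cF\).
\end{thm}

\begin{thm}\label{thm:matrices}
    For every integer \(k\geq2\) and \(0<\eps\leq1/2\), there is \(\delta>0\) with
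    \[
        1/\delta\leq 2^{2^{O_k(\eps^{-1}\log(1/\eps))}}
    \]
    and the following property. Let \(\cF\) be a family of binary matrices with at most \(k\)
    rows and at most \(k\) columns each. Every \(n\times n\) binary matrix that is \(\eps\)-far
    from \(\cF\)-free contains at least \(\delta n^{s+t}\) copies of some \(s\times t\) matrix in
    \(\cF\).
\end{thm}

Inspecting \(O(1/\delta)\) random \(k\)-tuples of vertices, or of rows and columns, gives the
following.

\begin{cor}
    For every finite family \(\cF\), being \(\cF\)-free can be tested with one-sided error using
    \(\tow(O_\cF(\eps^{-2}))\) queries for ordered graphs, and
    \(2^{2^{O_\cF(\eps^{-1}\log(1/\eps))}}\) queries for binary matrices.
\end{cor}

We do not determine the optimal height in Theorem~\ref{thm:graphs}, nor whether one exponential
is enough in Theorem~\ref{thm:matrices}.

Our treatment of the order follows the proof of the weak Pach--Tardos conjecture by Gishboliner
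and Li~\cite{GL}. They encode the order by nested interval partitions and average an entropy
over the scales to find one at which the distribution is well spread. They also work at very
different resolutions on the two sides, so that one side can absorb the losses caused by the
other. We use both ideas. The device of placing successive vertices at different scales around
a fixed point is due to Janzer, Janzer, Magnan and Methuku~\cite{JJMM}. The source of our gain
is that, when there are \(K\) intervals, we need a stable range of only \(O(\log K)\) scales,
with an implied constant independent of \(K\).

\section{Preliminaries}
Logarithms are to base \(2\). We write \(H[\,\cdot\,]\) for entropy, and
\(\KL(\nu\|\mu)=\sum_c\nu(c)\log(\nu(c)/\mu(c))\) for the divergence of a distribution \(\nu\)
from a distribution \(\mu\). Besides the chain rule, we need the following standard facts.

\begin{fact}\label{fact:entropy}\hfill
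    \begin{enumerate}
        \item If \(Z\) has at most \(r\) values, then \(0\leq H[Z\mid Y]\leq\log r\).
        \item If \(Y'\) is a function of \(Y\), then \(H[Z\mid Y']-H[Z\mid Y]\) is the expected
        divergence of the law of \(Z\) given \(Y\) from its law given \(Y'\). In particular, it is
        nonnegative.
        \item \(\sum_iH[Z_i]-H[Z_1,\dots,Z_m]\) is the divergence of the joint law of
        \(Z_1,\dots,Z_m\) from the product of their laws.
    \end{enumerate}
\end{fact}

\begin{fact}\label{fact:half}
    The values \(c\) with \(\nu(c)<\mu(c)/2\) have total \(\mu\)-probability at most
    \(5\KL(\nu\|\mu)\).
\end{fact}
\begin{proof}
    Assume that the divergence is finite. The function \(\phi(t)=t\ln t-t+1\) is nonnegative and
    exceeds \(1/7\) on \([0,1/2]\). Now use
    \(\ln2\cdot\KL(\nu\|\mu)=\sum_c\mu(c)\phi(\nu(c)/\mu(c))\) and \(7\ln2<5\).
\end{proof}

To avoid rounding, we replace vertex \(i\) by the interval \(V_i=[(i-1)/n,i/n)\). A colored
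graph \(G\) then becomes a symmetric function \(W\colon[0,1)^2\to[b]\), equal to \(G(i,j)\) on
\(V_i\times V_j\) for \(i\neq j\), and to \(1\) on \(V_i\times V_i\). Lebesgue measure, in any
dimension, is denoted by \(\lambda\). A \emph{step set} is a finite union of intervals
\([x,x')\). A \emph{step function} has finitely many values, each taken on a step set. We write
\(I_d(x)\) for the dyadic interval of length \(2^{-d}\) that contains \(x\), and \(S<S'\) if every
point of \(S\) precedes every point of \(S'\).

For \(H\) on \(s\) vertices, let \(t(H,W)\) be the measure of the set of tuples
\(x_1<\dots<x_s\) with \(W(x_i,x_j)=H(i,j)\) for all \(i<j\). The tuples with two points in the
same \(V_i\) have measure at most \(s^2/n\), which gives the following.

\begin{fact}\label{fact:discrete}
    \(G\) contains at least \((t(H,W)-s^2/n)n^s\) copies of \(H\).
\end{fact}

\section{The main lemmas}
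Fix \(k,b,\eps\), a colored graph \(G\) on \([n]\), and its function \(W\). Set
\[
    \eta:=\eps/200,\qquad \gamma:=\eta/b .
\]
For a point \(x\) and a nonempty step set \(C\), let \(\mu(x,C)\) be the law of \(W(x,y)\) for
uniform \(y\in C\). Let \(\Lambda(x,C)\) be the set of colors that have probability at least
\(\gamma\) under \(\mu(x,C)\). This set is never empty. For \(X=(x_1,\dots,x_m)\), put
\[
    W(X,y):=(W(x_1,y),\dots,W(x_m,y)),\qquad
    \Lambda(X,C):=\Lambda(x_1,C)\times\dots\times\Lambda(x_m,C).
\]

We will recolor \(G\) so that it obeys a bounded set of rules, and then embed any small graph
that obeys these rules into \(W\), from left to right. Each new point must have the right colors
towards the earlier points. It must also keep the right colors available for the later ones. The
next definition records these requirements.

\begin{defi}[template]
    A \emph{template} consists of numbers \(\theta_1,\dots,\theta_k\in(0,1]\), a finite set of
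    \emph{parts} \(p\), each with an integer rank \(\rk(p)\) and nonempty step sets
    \(C_p,S_{p,1},\dots,S_{p,k}\), and a nonempty set of colors \(\Gamma(p,p')\) for all parts
    with \(\rk(p)\leq\rk(p')\), such that:
    \begin{enumerate}[label=(T\arabic*)]
        \item If \(i<j\) and \(\rk(p)\leq\rk(p')\), then \(S_{p,i}<S_{p',j}\).
        \item Let \(p\) be a part, let \(j\in[k]\), and let \(B\) be a set of at most \(k\) parts
        of rank at least \(\rk(p)\). For all \(X\in[0,1)^k\) outside a set of measure at most
        \(\frac12\theta_1\cdots\theta_{j-1}\), and all \(\pi\in\Lambda(X,C_p)\),
        \[
            \lambda\big\{y\in S_{p,j}: W(X,y)=\pi,\
            \Lambda(y,C_{p'})=\Gamma(p,p')\text{ for all }p'\in B\big\}\geq2\theta_j .
        \]
    \end{enumerate}
    The \emph{weight} of the template is \(\theta_1\cdots\theta_k\). An ordered colored graph
    \(H\) \emph{fits} the template if its vertices can be assigned parts \(p_1,p_2,\dots\) of
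    nondecreasing rank so that \(H(i,j)\in\Gamma(p_i,p_j)\) for all \(i<j\).
\end{defi}

A part may be assigned to many vertices, and parts of equal rank may alternate in any way.

\begin{lem}\label{lem:embedding}
    If \(H\) has at most \(k\) vertices and fits a template of weight \(\theta\), then
    \(t(H,W)\geq\theta\).
\end{lem}
\begin{proof}
    Let \(p_1,\dots,p_s\) be the parts assigned to the vertices of \(H\). For \(0\leq j\leq s\),
    let \(\cX_j\) be the set of \((x_1,\dots,x_j)\in S_{p_1,1}\times\dots\times S_{p_j,j}\) such
    that
    \[
        W(x_i,x_{i'})=H(i,i')\ \text{ for } i<i'\leq j,\qquad
        \Lambda(x_i,C_{p_{i'}})=\Gamma(p_i,p_{i'})\ \text{ for } i\leq j,\ i<i'\leq s .
    \]
    We show by induction that \(\lambda(\cX_j)\geq\theta_1\cdots\theta_j\). The case \(j=0\) is
    trivial.

    For \(j\geq1\), apply (T2) to \(p_j\), \(j\) and \(B=\{p_{j+1},\dots,p_s\}\). Outside a set of
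    measure at most \(\frac12\theta_1\cdots\theta_{j-1}\), every
    \((x_1,\dots,x_{j-1})\in\cX_{j-1}\) is the beginning of a \(k\)-tuple \(X\) for which the
    conclusion of (T2) holds. For \(i<j\) we have
    \(H(i,j)\in\Gamma(p_i,p_j)=\Lambda(x_i,C_{p_j})\). Hence some \(\pi\in\Lambda(X,C_{p_j})\)
    begins with \(H(1,j),\dots,H(j-1,j)\). By (T2), the points \(x_j\) with
    \((x_1,\dots,x_j)\in\cX_j\) have measure at least \(2\theta_j\). This completes the induction.
    All tuples in \(\cX_s\) are increasing by (T1), so \(t(H,W)\geq\lambda(\cX_s)\geq\theta\).
\end{proof}

The second main lemma provides a template that describes most of \(G\).

\begin{lem}\label{lem:main}
    There is a template of weight at least \(1/\tow(O_{k,b}(\eps^{-2}))\), and an ordered
    \(b\)-colored graph \(G'\) on \([n]\) that fits it and differs from \(G\) on fewer than
    \(\eps n^2\) pairs.
\end{lem}

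\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
    Let \(G\) be \(\eps\)-far from \(\cF\)-free. Take the template and the graph \(G'\) from
    Lemma~\ref{lem:main}, and let \(\theta\) be the lower bound on the weight. Then \(G'\) contains
    some \(H\in\cF\). This \(H\) fits the template, so \(t(H,W)\geq\theta\) by
    Lemma~\ref{lem:embedding}. If \(n\geq2k^2/\theta\), Fact~\ref{fact:discrete} gives at least
    \(\frac\theta2n^{v(H)}\) copies of \(H\) in \(G\). If \(n<2k^2/\theta\), it is enough that
    \(G\) has one copy of a member of \(\cF\). Thus \(\delta=(\theta/2k^2)^k\) works in both cases.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}
We begin by choosing a scale. Given a coloring \(f\) of \([0,1)\), we find a scale at which a
typical interval has nearly the same color distribution as a much shorter random subinterval. All
of its colors can then be represented by points that are very close together. The averaging over
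scales is as in~\cite{GL}; a related regularity lemma for words appears in~\cite{APP}.

\begin{lem}\label{lem:scale}
    Let \(f\) be a step function with at most \(r\) values, where \(r\geq2\), and let \(A\geq2\) and
    \(\sigma_0\geq1\) be integers. There is an integer \(\sigma\) with
    \(\sigma_0\leq\sigma\leq A^{\lceil(\log r)/\eta\rceil}\sigma_0\) such that the following holds.
    Call the dyadic intervals of length \(2^{-\sigma}\) \emph{segments}. One can choose,
    independently for each segment \(I\), a random dyadic interval \(D_I\subseteq I\) of length
    \(2^{-A\sigma}\) and a random nonempty set \(R_I\subseteq D_I\) on which \(f\) is injective, with
    the properties below.

    Call \(u\in I\) \emph{matched} if some point of \(R_I\) has the value \(f(u)\), and denote this
    point by \(\psi(u)\). For unmatched \(u\in I\), put \(\psi(u)=\min R_I\). Let \(u\in[0,1)\) be
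    uniform and independent of these choices. Then, for every segment \(I\) and measurable
    \(E\subseteq I\):
    \begin{enumerate}
        \item \(u\) is unmatched with probability at most \(7\eta\);
        \item the probability that \(u\) is matched and \(\psi(u)\in E\) is at most \(2\lambda(E)\);
        \item the expectation of \(|R_I\cap E|\) is at most \((r/\eta)\,\lambda(E)/\lambda(I)\).
    \end{enumerate}
\end{lem}
\begin{proof}
    The quantity \(H[f(u)\mid I_d(u)]\) lies in \([0,\log r]\) and does not increase with \(d\).
    Evaluate it at \(d=A^i\sigma_0\) for \(0\leq i\leq\lceil(\log r)/\eta\rceil\). By averaging,
    one of these numbers \(\sigma\) satisfies
    \begin{equation}\label{eq:stable}
        H[f(u)\mid I_\sigma(u)]-H[f(u)\mid I_{A\sigma}(u)]\leq\eta .
    \end{equation}
    For an interval \(J\), let \(\nu_J\) be the law of \(f\) on \(J\). Choose \(D=D_I\) uniformly.
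    Call a value \(c\) \emph{available} if \(\nu_D(c)\geq\max(\nu_I(c)/2,\eta/r)\). For each
    available \(c\), put a uniform point of \(D\cap f^{-1}(c)\) into \(R_I\). The unavailable values
    have \(\nu_D\)-probability at most \(1/2+\eta<1\), so \(R_I\) is nonempty.

    If \(u\in I\) is unmatched and \(c=f(u)\), then \(\nu_D(c)<\nu_I(c)/2\) or \(\nu_I(c)<2\eta/r\).
    By \eqref{eq:stable} and Fact~\ref{fact:entropy}, the average of \(\KL(\nu_D\|\nu_I)\) over \(I\)
    and \(D\) is at most \(\eta\). So the first event has probability at most \(5\eta\), by
    Fact~\ref{fact:half}. The second has probability at most \(2\eta\). This proves Item~1.

    Given \(D\), the point chosen for an available \(c\) lies in \(E\) with probability
    \[
        \frac{\lambda(E\cap D\cap f^{-1}(c))}{\nu_D(c)\lambda(D)} .
    \]
    The average of \(\lambda(E\cap D)/\lambda(D)\) over \(D\) is \(\lambda(E)/\lambda(I)\). Summing
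    over \(c\) and using \(\nu_D(c)\geq\eta/r\) gives Item~3. Summing with weights
    \(\lambda(I)\nu_I(c)\) and using \(\nu_I(c)\leq2\nu_D(c)\) gives Item~2.
\end{proof}

Next we explain how to move these points into any desired order. Given integers \(\sigma\geq1\)
and \(a\geq2\), put \(d_\ell:=a^\ell\sigma\). For \(\ell\geq1\), the \emph{\(\ell\)-th shell} of
\(y\) is
\[
    S_\ell(y):=\{y'\in I_{d_{\ell-1}}(y): y'\text{ lies to the left of }I_{d_\ell}(y)\}.
\]
The shells lie in the segment \(I_\sigma(y)\), and \(S_\ell(y)<S_{\ell'}(y)\) for \(\ell<\ell'\).
The first \(L\) shells depend only on \(I_{d_L}(y)\). We call \(y\) \emph{\(\ell\)-recurrent} for a
step function \(g\) if
\[
    \lambda\{y'\in S_\ell(y):g(y')=g(y)\}\geq2^{-2d_\ell}.
\]

\begin{lem}\label{lem:shell}
    If \(g\) has at most \(h\) values, then the points that are not \(\ell\)-recurrent for \(g\) form
    at most a \(2h\cdot2^{d_{\ell-1}-d_\ell}\) fraction of each segment.
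\end{lem}
\begin{proof}
    Put \(w=d_\ell-d_{\ell-1}\). Fix a value \(c\) and a dyadic interval \(J\) of length
    \(2^{-d_{\ell-1}}\), and split \(J\) into \(2^w\) equal intervals. Call one of them rich if
    \(g=c\) on at least a \(2^{-w}\) fraction of it. A point of \(J\) with value \(c\) is
    \(\ell\)-recurrent if a rich interval lies entirely to its left, because
    \(2^{-w}2^{-d_\ell}\geq2^{-2d_\ell}\). Any other point with value \(c\) lies in the first rich
    interval or in an interval that is not rich. Each of these two cases accounts for measure at
    most \(2^{-w}\lambda(J)\). Now sum over \(c\) and \(J\).
\end{proof}

The last ingredient takes the place of regular pairs. Call a nonempty step set \(C\)
\emph{\((m,\beta)\)-mixing} if, for all \(X\in[0,1)^m\) outside a set of measure at most \(\beta\)
and all \(\pi\in\Lambda(X,C)\), at least a \(\gamma^m/2\) fraction of the points \(y\in C\) satisfy
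\(W(X,y)=\pi\). The following is a form of the pinning lemma~\cite{Mon,RT}.

\begin{lem}\label{lem:pinning}
    Let \(m,T\geq1\) be integers and \(\beta>0\). Every nonempty step set \(E\) has a partition into
    at most \(b^T\) step sets, in which the sets that are not \((m,\beta)\)-mixing cover at most a
    \(5m^2\log b/(T\beta\gamma^m)\) fraction of \(E\).
\end{lem}
\begin{proof}
    Choose \(y\in E\) and \(Z=(z_1,\dots,z_{T+m})\in[0,1)^{T+m}\) uniformly and independently. Put
    \(U_i=W(z_i,y)\) and \(h_t=H[U_{t+1}\mid U_1,\dots,U_t,Z]\). By symmetry and
    Fact~\ref{fact:entropy}, we have \(\log b\geq h_0\geq h_1\geq\dots\geq0\). So some \(0\leq t<T\)
    satisfies \(h_t-h_{t+m-1}\leq(m\log b)/T\). By the chain rule,
    \[
        \sum_{i=1}^mH[U_{t+i}\mid U_{\leq t},Z]-H[U_{t+1},\dots,U_{t+m}\mid U_{\leq t},Z]
        =\sum_{i=0}^{m-1}(h_t-h_{t+i})\leq\frac{m^2\log b}{T}.
    \]
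    Fix \(z_1,\dots,z_t\) so that this bound holds conditionally on them, and partition \(E\)
    according to \(U_{\leq t}\). For a set \(C\) of the partition and \(X\in[0,1)^m\), consider the
    divergence of the law of \(W(X,y)\), for uniform \(y\in C\), from the product of its marginals.
    By Fact~\ref{fact:entropy}, its average over \(X\) and \(C\) is at most \((m^2\log b)/T\), where
    \(C\) is weighted by its measure.

    Each \(\pi\in\Lambda(X,C)\) has probability at least \(\gamma^m\) under the product law. So if
    \(X\) violates the mixing condition for \(C\), the divergence is at least \(\gamma^m/5\), by
    Fact~\ref{fact:half}. Markov's inequality finishes the proof.
\end{proof}

We now put these lemmas together. We first fix a partition whose entropy is stable under
refinement, as in Tao's approach to regularity~\cite{Tao}. We then choose one small cell for each
point of each \(R_I\), working from right to left. As with the cylinders of Conlon and
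Fox~\cite{CF}, the cells are allowed to depend on one another.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
\textbf{Step 1: parameters.} For an integer \(N\geq1\), define
\begin{gather*}
    r:=N2^{bN},\qquad q:=2^{br},\qquad m:=qk,\qquad a:=8(m+4),\\
    z:=\lceil kq^r/\eta\rceil,\qquad L:=z^k,\qquad A:=a^L .
\end{gather*}
Let \(\sigma_0\) be the least integer with
\begin{equation}\label{eq:K}
    2^{\sigma_0}\geq\max\big(2r/\eta,\ L,\ \gamma^{-m},\ 2^{bm},\ 10m^2\log b\big).
\end{equation}
Put \(d^*:=A^{\lceil(\log r)/\eta\rceil+1}\sigma_0\) and
\(F(N):=2^{3kd^*}\cdot r\cdot2^{br2^{d^*}}\cdot b^{2^{d^*}}\). The function \(F\) is increasing.
It is bounded by an absolute constant number of iterated exponentials of \(N+k+b+1/\eta\).

For a partition \(\cQ\) of \([0,1)\) into step sets, let \(\cQ(y)\) be the set containing \(y\). Put
\(h(\cQ)=H[W(x,y)\mid x,\cQ(y)]\), where \(x,y\) are independent and uniform. Start with the trivial
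partition. As long as some refinement of \(\cQ\) into at most \(F(|\cQ|)\) step sets lowers \(h\) by
more than \(\gamma\eta\), replace \(\cQ\) by this refinement. The process stops within
\((\log b)/(\gamma\eta)=O_b(\eps^{-2})\) rounds. Fix the final partition \(\cQ\), and use the
parameters above with \(N=|\cQ|\). Then
\begin{equation}\label{eq:tower}
    F(N)\leq\tow\big(O_{k,b}(\eps^{-2})\big).
\end{equation}

Let \(\Lambda^+(x,C)\) be the set of colors that have probability at least \(2\gamma\) under
\(\mu(x,C)\). The step function
\[
    f(x):=\big(\cQ(x),\ (\Lambda^+(x,Q))_{Q\in\cQ}\big)
\]
has at most \(r\) values. Apply Lemma~\ref{lem:scale} to get \(\sigma\), the random sets \(R_I\) and
the map \(\psi\). Let \(K:=2^\sigma\) be the number of segments, and put \(d_\ell:=a^\ell\sigma\), so
that \(d_L=A\sigma\leq d^*\). Write \(R_{>I}\) for the union of the sets \(R_J\) over all segments
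\(J\) to the right of \(I\).

\textbf{Step 2: cells.} We define a partition \(\cC_I\) of each segment \(I\), from right to left.
For \(p\in R_I\), the \emph{cell} \(C_p\) will be the set of \(\cC_I\) that contains \(p\). Suppose
that \(C_p\) is defined for all \(p\in R_{>I}\). Partition the points \(y\in I\) according to
\[
    I_{d_L}(y),\qquad f(y),\qquad (\Lambda(y,C_p))_{p\in R_{>I}} .
\]
Split each resulting set by Lemma~\ref{lem:pinning}, with \(T=2^{d_L}\) and
\(\beta=\frac12 2^{-d_L/2}\). This gives \(\cC_I\). It depends only on \(R_{>I}\), and so is
independent of \(R_I\). Together, the \(\cC_I\) form a partition \(\cC\) that refines \(\cQ\). It has at
most \(2^{d_L}r2^{bKr}b^T\leq F(N)\) sets, so for every outcome
\begin{equation}\label{eq:gain}
    h(\cQ)-h(\cC)\leq\gamma\eta .
\end{equation}

Let \(C\in\cC_I\) and \(x\in C\). For \(\ell\in[L]\), a set \(B\subseteq R_{>I}\), a tuple \(X\) of
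points and a tuple \(\pi\) of colors of the same length, put
\[
    E_\ell(C,B,X,\pi):=\big\{y\in S_\ell(x):W(X,y)=\pi,\
    \Lambda(y,C_p)=\Lambda(x,C_p)\text{ for all }p\in B\big\}.
\]
This set does not depend on the choice of \(x\in C\). Call \(C\) \emph{good} if the following holds
for every \(\ell\in[L]\) and every \(B\subseteq R_{>I}\) with \(|B|\leq m\). For all
\(X\in[0,1)^m\) outside a set of measure at most \(2^{-d_\ell/2}\), and all \(\pi\in\Lambda(X,C)\),
\begin{equation}\label{eq:good}
    \lambda\big(E_\ell(C,B,X,\pi)\big)\geq2^{-2d_\ell}.
\end{equation}

We claim that the sets of \(\cC_I\) that are not good cover at most a \(2K^{-4}\) fraction of \(I\).
By Lemma~\ref{lem:pinning} and \eqref{eq:K}, the sets that are not \((m,\beta)\)-mixing cover a
fraction of at most
\[
    10m^2\log b\cdot\gamma^{-m}2^{-d_L/2}\leq K^{2-a/2}\leq K^{-4}.
\]
Now fix \(\ell\) and \(B\). For \(X\in[0,1)^m\), the function
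\(g_X(y)=(W(X,y),(\Lambda(y,C_p))_{p\in B})\) has at most \(b^m2^{bm}\leq K^2\) values. By
Lemma~\ref{lem:shell}, at most a \(2K^22^{-7d_\ell/8}\) fraction of \(I\) is not \(\ell\)-recurrent
for \(g_X\). Say that \(X\) \emph{spoils} \(C\) if at least a \(\gamma^m/2\) fraction of \(C\) is not
\(\ell\)-recurrent for \(g_X\). The sets spoiled by a given \(X\) cover at most a
\(4K^32^{-7d_\ell/8}\) fraction of \(I\). By Markov's inequality, the sets \(C\) whose spoiling tuples
have measure greater than \(\frac12 2^{-d_\ell/2}\) cover a fraction of at most
\[
    8K^32^{-3d_\ell/8}\leq8K^{3-3a/8}=8K^{-3m-9}.
\]
There are at most \(L(Kr+1)^m\leq K^{2m+1}\) choices of \((\ell,B)\). So altogether these sets cover
at most a \(K^{-4}\) fraction of \(I\).

Let \(C\) be any remaining set, and fix \(\ell,B\). Outside a set of measure at most
\(2^{-d_\ell/2}\), a tuple \(X\) satisfies the mixing condition for \(C\) and does not spoil \(C\).
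For such \(X\) and any \(\pi\in\Lambda(X,C)\), some \(y\in C\) has \(W(X,y)=\pi\) and is
\(\ell\)-recurrent for \(g_X\). This gives \eqref{eq:good}, and proves the claim.

By the claim and Item~3 of Lemma~\ref{lem:scale}, the expected number of points \(p\) whose cell is
not good is at most \(K\cdot(r/\eta)\cdot2K^{-4}\leq1/4\).

\textbf{Step 3: pairs in different segments.} Let \(Z\) be the set of pairs \((u,v)\) with \(u<v\)
such that either \(u,v\) lie in the same segment, or
\(W(u,v)\notin\Lambda(\psi(u),C_{\psi(v)})\). Call a pair \((x,y)\) \emph{unstable} if
\(\Lambda^+(x,\cQ(y))\not\subseteq\Lambda(x,\cC(y))\). If \(u,v\) are both matched, then
\(\Lambda^+(u,\cQ(v))=\Lambda^+(\psi(u),\cQ(\psi(v)))\). Hence every \((u,v)\in Z\) falls into one
of the following cases:
\begin{enumerate}[label=(\roman*)]
    \item \(u,v\) lie in the same segment;
    \item \(u\) or \(v\) is unmatched;
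    \item \(W(u,v)\notin\Lambda^+(u,\cQ(v))\);
    \item \(u,v\) are matched and lie in different segments, and \((\psi(u),\psi(v))\) is unstable.
\end{enumerate}
The first three cases have expected measure at most \(1/K\leq\eta\), \(14\eta\) and
\(2\gamma b=2\eta\), respectively.

For (iv), an unstable pair has \(\KL(\mu(x,\cC(y))\,\|\,\mu(x,\cQ(y)))\geq2\gamma/5\), by
Fact~\ref{fact:half}. The average of this divergence over \((x,y)\) is \(h(\cQ)-h(\cC)\). So, by
\eqref{eq:gain}, the unstable pairs always have measure at most \(5\eta/2\). For segments \(I<J\), the
set of unstable pairs in \(I\times J\) is determined by \(R_{>J}\). The sets \(R_I\) and \(R_J\) are
independent of \(R_{>J}\) and of each other. Applying Item~2 of Lemma~\ref{lem:scale} to both \(I\)
and \(J\), and summing over \(I<J\), we find that (iv) has expected measure at most
\(4\cdot5\eta/2=10\eta\).

Thus the expectation of \(\lambda(Z)\) is at most \(27\eta\). By Markov's inequality and Step~2, we
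can fix an outcome in which \(\lambda(Z)\leq108\eta\) and all cells \(C_p\) are good.

\textbf{Step 4: pairs in the same segment.} Fix a segment \(I\). The \emph{profile} of a point
\(y\) is the vector \((\Lambda(y,C_{p'}))_{p'\in R_I}\). There are at most \(q\) profiles. Call a
profile \(\alpha\) \emph{suitable} for \(p\in R_I\) and \(\ell\in[L]\) if the following holds for
every \(B\subseteq R_{>I}\) with \(|B|\leq k\). For all \(X\in[0,1)^k\) outside a set of measure at
most \(2^{-d_\ell/(2q)}\), and all \(\pi\in\Lambda(X,C_p)\),
\begin{equation}\label{eq:suitable}
    \lambda\{y\in E_\ell(C_p,B,X,\pi):y\text{ has profile }\alpha\}\geq2^{-2d_\ell}/q .
\end{equation}

We claim that every \((p,\ell)\) has a suitable profile. Suppose not, and list the profiles as
\(\alpha_1,\dots,\alpha_q\), with repetitions if necessary. For each \(i\), there are a set \(B_i\)
and a set \(\cX_i\subseteq[0,1)^k\) of measure greater than \(2^{-d_\ell/(2q)}\), such that for every
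\(X_i\in\cX_i\) some \(\pi_i\in\Lambda(X_i,C_p)\) violates \eqref{eq:suitable} for \(\alpha_i\) and
\(B_i\). The set \(B=\bigcup_iB_i\) has size at most \(m\), and
\(\cX_1\times\dots\times\cX_q\subseteq[0,1)^m\) has measure greater than \(2^{-d_\ell/2}\). Since
\(C_p\) is good, this product contains a tuple \(X=(X_1,\dots,X_q)\) for which \eqref{eq:good} holds
with \(\pi=(\pi_1,\dots,\pi_q)\). Some profile \(\alpha_i\) occupies at least a \(1/q\) fraction of
\(E_\ell(C_p,B,X,\pi)\). But this set is contained in \(E_\ell(C_p,B_i,X_i,\pi_i)\), which
contradicts the choice of \(\pi_i\).

Choose a suitable profile \(\alpha_{p,\ell}\) for each \((p,\ell)\), and call
\((\alpha_{p,\ell})_{p\in R_I}\) the \emph{letter} of \(\ell\) in \(I\). Each segment has at most
\(q^r\) letters. We need one letter to occur at \(k\) scales, arranged compatibly in different
segments. Identify \([L]\) with \([z]^k\), ordered lexicographically, and choose \(\ell^*\in[L]\)
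uniformly. For \(j\in[k]\), let \(\cL_j\) consist of the strings that agree with \(\ell^*\) in the
first \(j-1\) digits and have a smaller \(j\)-th digit. Then \(\cL_1<\dots<\cL_k\).

Fix \(I\), \(j\) and the first \(j-1\) digits. Each letter that occurs with this prefix has a least
\(j\)-th digit with which it occurs. If the letter of \(\ell^*\) does not occur in \(\cL_j\), then the
\(j\)-th digit of \(\ell^*\) is one of these at most \(q^r\) values. This has probability at most
\(q^r/z\leq\eta/k\). So we can fix \(\ell^*\) such that, for all but an \(\eta\) fraction of the
segments \(I\), there are \(\ell_j(I)\in\cL_j\), \(j\in[k]\), with the same letter as \(\ell^*\). Call
these segments \emph{retained}.

\textbf{Step 5: the template.} The parts are the points \(p\in R_I\) with \(I\) retained. The rank of
\(p\) is the position of \(I\) among the segments, and \(C_p\) is its cell. Put
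\(S_{p,j}:=S_{\ell_j(I)}(p)\) and \(\theta_j:=2^{-3d_{\max\cL_j}}\). For \(p\in R_I\), let
\[
    \Gamma(p,p'):=
    \begin{cases}
        \Lambda(p,C_{p'}) & \text{if }p'\in R_{>I},\\
        \text{the \(p'\)-entry of }\alpha_{p,\ell^*} & \text{if }p'\in R_I .
    \end{cases}
\]
All points of \(R_I\) lie in \(D_I\), so they have the same first \(L\) shells. This gives (T1).

For (T2), put \(\ell=\ell_j(I)\). Apply \eqref{eq:suitable} to \(\alpha_{p,\ell}=\alpha_{p,\ell^*}\)
and the set \(B\cap R_{>I}\). The profile takes care of the parts in \(B\cap R_I\). Since
\(2q\leq K\leq2^{d_\ell}\), we have \(2^{-2d_\ell}/q\geq2\theta_j\). Since \(a\geq8qk\) and
\(\max\cL_i\leq\ell-1\) for \(i<j\), we also have
\[
    2^{-d_\ell/(2q)}\leq2^{-4kd_{\ell-1}}\leq\tfrac12\theta_1\cdots\theta_{j-1}.
\]
So (T2) holds, and in particular the sets \(S_{p,j}\) are nonempty. The weight is at least
\(2^{-3kd_L}\geq1/F(N)\), which is large enough by \eqref{eq:tower}.

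Finally, assign a part \(\varphi(u)\) to each \(u\in[0,1)\). In a retained segment, let
\(\varphi(u)=\psi(u)\). Elsewhere, use a fixed part from the nearest retained segment on the left, or
from the first retained segment if there is none on the left. The rank of \(\varphi(u)\) is
nondecreasing in \(u\). If \(u<v\) and \(W(u,v)\notin\Gamma(\varphi(u),\varphi(v))\), then
\((u,v)\in Z\) or one of \(u,v\) lies outside the retained segments. These pairs have measure at most
\(110\eta<\eps\). By averaging, there are points \(u_i\in V_i\) such that
\(G(i,j)\notin\Gamma(\varphi(u_i),\varphi(u_j))\) for fewer than \(\eps n^2\) pairs \(i<j\). Give each
such pair a color from \(\Gamma(\varphi(u_i),\varphi(u_j))\). The resulting graph \(G'\) fits the
template.
\end{proof}

\section{Proof of Theorem~\ref{thm:matrices}}
The tower in Theorem~\ref{thm:graphs} comes from the repeated refinement in Step~1. For binary
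matrices this step can be replaced by a clustering of polynomial size. The \emph{distance} between
two rows is the fraction of positions in which they differ, and likewise for columns. The next lemma
is essentially due to Alon, Fischer and Newman~\cite{AFN}; we include a proof in the form we need.

\begin{lem}\label{lem:cluster}
    There is \(c=c(k)\) with the following property. Let \(P\) be an \(s\times t\) binary matrix with
    \(s,t\leq k\), and let \(M\) be an \(n\times n\) binary matrix with fewer than \(\eta^cn^{s+t}\)
    copies of \(P\). Then \(M\) has a set of at most \(\eta^{-c}\) rows such that the average distance
    from a row of \(M\) to the nearest of them is at most \(\eta\).
\end{lem}
\begin{proof}
    For a large \(\Delta=\Delta(k)\), there is a \(\Delta\times\Delta\) binary matrix with distinct
    rows that contains \(P\) however its rows are ordered. Indeed, a uniformly random matrix fails
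    with probability at most
    \(\Delta^22^{-\Delta}+\Delta!\,(1-2^{-k^2})^{\lfloor\Delta/k\rfloor^2}<1\). So a matrix contains
    \(P\) whenever all \(2^\Delta\) row patterns appear on some \(\Delta\) of its columns. By the
    Sauer--Shelah lemma~\cite{Sauer,Shelah}, this happens whenever it has at most \(m_2\) columns and
    more than \((m_2+1)^\Delta\) distinct rows.

    Put \(r_0=\lceil\eta^{-c_0}\rceil\), \(m_1=\lceil8r_0/\eta\rceil\) and
    \(m_2=\lceil2\eta^{-1}\ln(4r_0^2)\rceil\). Choose \(c_0=c_0(k)\) large enough that
    \(r_0>(m_2+1)^\Delta\). Suppose that no set of at most \(r_0\) rows has the required property.
    Then, for every such set, more than an \(\eta/2\) fraction of all rows are at distance greater
    than \(\eta/2\) from each of its members.

    Sample \(m_1\) rows independently, and keep a row if it is at distance greater than \(\eta/2\)
    from all rows kept before. The expected number of samples needed to keep \(r_0\) rows is at most
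    \(2r_0/\eta\). So we keep \(r_0\) rows with probability at least \(3/4\). Next sample \(m_2\)
    columns. These \(r_0\) rows remain distinct on them with probability at least
    \(1-r_0^2e^{-\eta m_2/2}\geq3/4\). Thus the sample contains \(P\) with probability more than
    \(1/2\). This probability is also at most \((m_1m_2)^k\eta^c\), which is a contradiction if \(c\)
    is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
    Let \(M\) be \(\eps\)-far from \(\cF\)-free, and let \(W\colon[0,1)^2\to\{0,1\}\) equal
    \(M(i,j)\) on \(V_i\times V_j\). We may assume that Lemma~\ref{lem:cluster} applies to some
    \(P\in\cF\), as otherwise we are done. Apply it to the rows, and by transposition to the columns.
    Call the rows and columns that it provides \emph{centers}. Let \(f(x)\) record the center nearest
    to row \(x\) together with the center nearest to column \(x\). It has at most
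    \(r:=\lceil\eta^{-2c}\rceil\) values.

    Put \(a=4k+6\) and \(A=a^{2k}\), and let \(\sigma_0\) be least with
    \(2^{\sigma_0}\geq\max(r/\eta,\,k^22^{k+4})\). Take \(\sigma\) from Lemma~\ref{lem:scale}, and put
    \(K=2^\sigma\) and \(d_\ell=a^\ell\sigma\). Note that
    \[
        d_{2k}=A\sigma\leq2^{O_k(\eps^{-1}\log(1/\eps))}.
    \]
    Make the random choices of that lemma twice, independently. This gives a set \(R\) of rows with a
    map \(\psi\), and a set \(R'\) of columns with a map \(\chi\). Both sets have at most \(K^2\)
    points. By Item~3, each of them has on average at most \(K^2\lambda(E)\) points in any fixed set
    \(E\). We show that three events can occur together.

    \emph{(a) The function \(W'(u,v):=W(\psi(u),\chi(v))\) differs from \(W\) on a set of measure
    less than \(\eps\).} Let \(u,v\) be uniform. One of them is unmatched with probability at most
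    \(14\eta\). A matched row \(u\) has the same center as \(\psi(u)\). By the triangle inequality and
    Item~2, the probability that \(u\) is matched and \(W(u,v)\neq W(\psi(u),v)\) is at most
    \(\eta+2\eta=3\eta\). The same bound holds for columns. Using Item~2 once more, the probability
    that both are matched and \(W(\psi(u),v)\neq W(\psi(u),\chi(v))\) is at most \(2\cdot3\eta\). So
    the expected measure is at most \(23\eta\), and (a) fails with probability less than \(1/4\).

    \emph{(b) For every \(Y\in(R')^k\) and \(\ell\in[k]\), every point of \(R\) is \(\ell\)-recurrent
    for \(x\mapsto W(x,Y)\).} Here \(W(x,Y)\) lists the entries of row \(x\) in the columns \(Y\). Fix
    \(R'\). By Lemma~\ref{lem:shell}, the rows that fail for some \(Y\) and \(\ell\) have measure at
    most \(K^{2k}\cdot k2^{k+1}K^{-a/2}=k2^{k+1}K^{-3}\). So (b) fails with probability at most
    \(k2^{k+1}/K\leq1/4\).

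    Put \(\theta=2^{-2kd_k}\). Say that \(X\in[0,1)^k\) \emph{blocks} a column \(y\) if, for some
    \(k<\ell\leq2k\), the point \(y\) is not \(\ell\)-recurrent for \(y'\mapsto W(X,y')\).

    \emph{(c) For every \(y\in R'\), the tuples that block \(y\) have measure at most
    \(\theta/(2k)\).} By Lemma~\ref{lem:shell}, each \(X\) blocks a set of measure at most
    \(k2^{k+1}2^{-d_{k+1}/2}\leq k2^{k+1}\theta K^{-3}\). By Markov's inequality, the columns that
    violate the bound in (c) have measure at most \(k^22^{k+2}K^{-3}\). So (c) fails with probability
    at most \(1/4\).

    Fix an outcome satisfying (a)--(c). By (a) and averaging, we can choose one row and one column
    from each \(V_i\) so that the resulting \(n\times n\) submatrix of \(W'\) differs from \(M\) in
    fewer than \(\eps n^2\) entries. This submatrix is not \(\cF\)-free. Hence there are an
    \(s\times t\) matrix \(P\in\cF\) and points \(u_1<\dots<u_s\) and \(v_1<\dots<v_t\) with
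    \(W(\psi(u_i),\chi(v_j))=P(i,j)\) for all \(i,j\).

    Let \(\cX\) be the set of \(X=(x_1,\dots,x_k)\) such that
    \[
        x_i\in S_i(\psi(u_i))\quad\text{and}\quad W(x_i,\chi(v_j))=P(i,j)
        \qquad\text{for all }i\leq s,\ j\leq t .
    \]
    By (b), we have \(\lambda(\cX)\geq\theta\). Each \(X\in\cX\) has \(x_1<\dots<x_s\), because \(\psi\)
    preserves segments and the points of \(R\) in one segment share their first \(2k\) shells. By (c),
    the tuples in \(\cX\) that block none of \(\chi(v_1),\dots,\chi(v_t)\) have measure at least
    \(\theta/2\). For each such \(X\) and each \(j\leq t\), the points \(y_j\in S_{k+j}(\chi(v_j))\)
    with \(W(X,y_j)=W(X,\chi(v_j))\) have measure at least \(2^{-2d_{2k}}\). Any such choice satisfies
    \(y_1<\dots<y_t\) and \(W(x_i,y_j)=P(i,j)\) for all \(i\leq s\) and \(j\leq t\).

    Thus the copies of \(P\) in \(W\) have measure at least \(\delta_1:=2^{-5kd_{2k}}\). As in
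    Fact~\ref{fact:discrete}, \(M\) has at least \((\delta_1-2k^2/n)n^{s+t}\) copies of \(P\). This is
    enough when \(n\geq4k^2/\delta_1\), and for smaller \(n\) a single copy of a member of \(\cF\) is
    enough. So the theorem holds with \(\delta=\min\big(\eta^c,(\delta_1/4k^2)^{2k}\big)\).
\end{proof}

\paragraph{AI Disclosure.} The proofs and the text of this paper were produced by an AI system.
They have not been independently refereed.

\end{document}
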